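\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hou}{\mathcal{H}}
\DeclareMathOperator{\Fix}{Fix}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem*{MainThm}{Theorem \ref{thm:Main}}
\newtheorem*{HowsonThm}{Theorem \ref{thm:Howson}}
\newtheorem*{ElementaryCor}{Corollary \ref{cor:Elementary}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\title{Intersection-saturated groups from functions on a cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A group is intersection-saturated if one can prescribe at will which
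intersections of a finite family of its subgroups are finitely generated.
Francoeur proved that this holds for any group containing arbitrarily high
direct powers of finitely generated groups that have an automorphism whose
fixed subgroup is not finitely generated. We give a two-paragraph proof of his
theorem, using functions on the cube $\{0,1\}^n$ subject to a single equation.
The same argument applies to powers of arbitrary non-Howson groups. We also
exhibit a finitely presented intersection-saturated group that is elementary
amenable.
\end{abstract}

\maketitle

\section{Introduction}

In a free group, two finitely generated subgroups always have a finitely
generated intersection \cite{Howson}. Groups with this property are called
\emph{Howson groups}. To describe how far a group can be from having it,
Delgado, Roy and Ventura proposed the following notions.

\begin{defn}[cf.\ \cite{DRV}]
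Let $n\geq 1$. An \emph{$n$-configuration} $c$ assigns a value
$c(I)\in\{0,1\}$ to each non-empty subset $I$ of $[n]=\{1,\dots,n\}$. Subgroups
$H_1,\dots,H_n$ of a group \emph{realise} $c$ if the non-empty sets $I$ for
which $\bigcap_{i\in I}H_i$ is finitely generated are exactly those with
$c(I)=0$.
\end{defn}

\begin{defn}[\cite{DRV}, Definition 3.7]
We call a group \emph{intersection-saturated} when each $n$-configuration, for
each $n\geq 1$, is realised by some of its subgroups.
\end{defn}

The first examples, in \cite{DRV}, came from direct products of free and free
abelian groups. Francoeur \cite{Francoeur} then found examples with no
non-abelian free subgroup, among them Thompson's group $F$ and the Grigorchuk
group. They all rest on the following theorem, of which this note gives a
simpler proof. We write $\Fix(f)$ for the subgroup fixed by an automorphism
$f$, and $K^m$ for the $m$th direct power of a group $K$.

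\begin{thmx}[Francoeur \cite{Francoeur}]\label{thm:Main}
A group $G$ is intersection-saturated provided that, for each $m\geq 1$, there
are a finitely generated group $K_m$ and an automorphism $f_m$ of $K_m$ such
that
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $\Fix(f_m)$ is not finitely generated,
\item $K_m^m$ embeds in $G$.
\end{enumerate}
\end{thmx}

The only earlier proof we know of is that of \cite[Section 2]{Francoeur}, which
goes through three lemmas. The first distributes the equations
$g_1=g_2$, \dots, $g_{n-1}=g_n$, $g_n=f(g_1)$ among $n$ subgroups and solves
every subsystem. The second deduces, by cases, that configurations with at most
one non-zero value are realised. The third realises the \emph{join} of two
configurations, an operation from \cite{DRV}, and an induction finishes the
proof.

We keep two ideas from that argument: $\Fix(f)$ appears when the two unknowns
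in $y=f(x)$ are identified, and each set $S$ with $c(S)=1$ gets its own direct
factor, in which the subgroups indexed outside $S$ are trivial. The difference
is that we work with functions of $n$ Boolean variables and impose one and the
same equation on all of our subgroups. Intersecting then just removes
variables, so there is no system to solve, and one formula describes all the
intersections for every configuration. Neither auxiliary configurations nor
induction are needed. We use $4^n$ direct factors where \cite{Francoeur} uses
fewer than $n2^n$, which makes no difference to the theorem.

A change of one condition in the proof removes the automorphisms from the
statement.

\begin{thmx}\label{thm:Howson}
If, for each $m\geq 1$, a group $G$ contains the $m$th direct power of some
non-Howson group, then $G$ is intersection-saturated. In particular, if
$G\times G$ embeds in $G$, then $G$ is intersection-saturated if and only if it
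is not Howson.
\end{thmx}

Francoeur also deduced from Theorem \ref{thm:Main} that a finitely presented
intersection-saturated group can be amenable. His example contains the
Grigorchuk group, and so is not elementary amenable. We end with a shorter
route to an amenable example, which avoids branch groups and gives a little
more.

\begin{corx}\label{cor:Elementary}
Some finitely presented elementary amenable group is intersection-saturated.
\end{corx}

\section{Proof of Theorem \ref{thm:Main}}\label{sec:Proof}

We need only one piece of notation.

\begin{notation}
Functions from $\{0,1\}^n$ to a group $K$ are multiplied pointwise, and so form
a copy of $K^{2^n}$. Such a function $x$ \emph{ignores} the variable $j\in[n]$
if changing the $j$th coordinate of $v$ never changes $x(v)$. We set
$\zero=(0,\dots,0)$ and $\one=(1,\dots,1)$.
\end{notation}

\begin{MainThm}
A group $G$ is intersection-saturated provided that, for each $m\geq 1$, there
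are a finitely generated group $K_m$ and an automorphism $f_m$ of $K_m$ such
that
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $\Fix(f_m)$ is not finitely generated,
\item $K_m^m$ embeds in $G$.
\end{enumerate}
\end{MainThm}

\begin{proof}
Fix $n\geq 1$, and put $K=K_{4^n}$ and $f=f_{4^n}$. For $J\subseteq[n]$, let
$E_J\leq K^{2^n}$ be the group of functions $x\colon\{0,1\}^n\to K$ that ignore
every variable outside $J$ and satisfy $x(\one)=f(x(\zero))$. Then
\begin{enumerate}[label=(\alph*)]
\item $E_J\cap E_{J'}=E_{J\cap J'}$,\label{item:Meet}
\item $E_J$ is finitely generated if and only if
$J\neq\emptyset$.\label{item:FG}
\end{enumerate}
Indeed, \ref{item:Meet} holds by definition. For \ref{item:FG}, the functions
in $E_\emptyset$ are constant, so $E_\emptyset\cong\Fix(f)$. If
$J\neq\emptyset$, the elements of $E_J$ amount to functions on $\{0,1\}^J$,
where $\zero\neq\one$. The equation prescribes the value at $\one$ and leaves
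the others free, so $E_J\cong K^{2^{|J|}-1}$.

Now let $c$ be an $n$-configuration. Take one copy of $K^{2^n}$ for each
$S\subseteq[n]$. The direct product of these copies is $K^{4^n}$, which embeds
in $G$. In it, define
\[
H_i=\prod_{S\ni i,\ c(S)=1}E_{S\setminus\{i\}}\qquad (i\in[n]),
\]
with the factor indexed by $S$ lying in the copy indexed by $S$, and with
trivial components in the other copies. Intersecting copy by copy and using
\ref{item:Meet}, we get
\[
\bigcap_{i\in I}H_i=\prod_{S\supseteq I,\ c(S)=1}E_{S\setminus I}
\qquad(\emptyset\neq I\subseteq[n]).
\]
A finite direct product is finitely generated exactly when all its factors are.
By \ref{item:FG}, this happens here exactly when there is no factor with $S=I$,
that is, when $c(I)=0$.
\end{proof}

\section{Further examples of intersection-saturated groups}

The second paragraph of the proof above applies to any subgroups
$E_J\leq K^{2^n}$ that satisfy \ref{item:Meet} and \ref{item:FG}. Any failure
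of the Howson property supplies such subgroups.

\begin{HowsonThm}
If, for each $m\geq 1$, a group $G$ contains the $m$th direct power of some
non-Howson group, then $G$ is intersection-saturated. In particular, if
$G\times G$ embeds in $G$, then $G$ is intersection-saturated if and only if it
is not Howson.
\end{HowsonThm}

\begin{proof}
Fix $n\geq 1$. In a non-Howson group whose $4^n$th power embeds in $G$, choose
finitely generated subgroups $A$ and $B$ with $A\cap B$ not finitely generated,
and put $K=\langle A,B\rangle$. Define $E_J$ as in Section \ref{sec:Proof},
replacing the equation by the condition $(x(\zero),x(\one))\in A\times B$.
Again \ref{item:Meet} holds by definition, and \ref{item:FG} holds because
\[
E_\emptyset\cong A\cap B,\qquad
E_J\cong A\times B\times K^{2^{|J|}-2}\quad(J\neq\emptyset).
\]
Hence every $n$-configuration is realised in $K^{4^n}$, and so in $G$.

If $G\times G$ embeds in $G$, then so does every $G^m$, and the first assertion
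applies as soon as $G$ is not Howson. Conversely, no two subgroups of a Howson
group realise the $2$-configuration whose only non-zero value is at $\{1,2\}$.
\end{proof}

Theorem \ref{thm:Howson} contains Theorem \ref{thm:Main}. Indeed, the diagonal
and the graph of $f_{2m}$ are finitely generated subgroups of $K_{2m}^2$ that
meet in a copy of $\Fix(f_{2m})$, so $K_{2m}^{2m}$ is the $m$th power of a
non-Howson group.

Our last example is built from \emph{Houghton's group} $\Hou$, which consists
of the permutations of $X=\{1,2,3\}\times\N$ that act on each ray
$\{r\}\times\N$ as a translation outside a finite set. We use two published
results.
\begin{enumerate}[label=(\arabic*)]
\item The group $\Hou$ is finitely presented
(Brown \cite[Section 5]{Brown}).\label{item:Brown}
\item If $W$ and $Q$ are finitely presented groups, and $Q$ acts on a set $Y$
with finitely generated point stabilisers and with finitely many orbits on
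$Y\times Y$, then $W\wr_YQ=\bigl(\bigoplus_YW\bigr)\rtimes Q$ is finitely
presented (Cornulier \cite{Cornulier}).\label{item:Cornulier}
\end{enumerate}
The group used below is not new: for wreath products of Houghton groups and
their finiteness properties, see Kropholler and Martino \cite{KM}.

\begin{ElementaryCor}
Some finitely presented elementary amenable group is intersection-saturated.
\end{ElementaryCor}

\begin{proof}
Let $G=\Hou\wr_X\Hou$. The three translation lengths define a homomorphism
$\Hou\to\Z^3$ whose kernel is the locally finite group of all finitely
supported permutations of $X$. Thus $\Hou$ and $G$ are elementary amenable, and
$\Hou$ acts $2$-transitively on $X$. The stabiliser of the first point of a ray
is isomorphic to $\Hou$, as one sees by renumbering the rest of that ray. By
\ref{item:Brown} and \ref{item:Cornulier}, $G$ is finitely presented.

Identify two of the rays with the two halves of $\Z$. Let $a\in\Hou$ be the
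transposition $(0\ 1)$, and let $t\in\Hou$ act on $\Z$ by $k\mapsto k+2$ and fix
the third ray pointwise. The disjoint transpositions $t^kat^{-k}$, $k\in\Z$,
generate an infinite abelian group $N$ of exponent $2$, and
$K=\langle a,t\rangle=N\rtimes\langle t\rangle$. Since no non-trivial power of
$t$ commutes with $a$, conjugation by $a$ is an automorphism of $K$ with fixed
subgroup $N$, which is not finitely generated. As $G$ contains $K^m$ for every
$m$, Theorem \ref{thm:Main} applies.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Brown}
K.~S. Brown, \emph{Finiteness properties of groups},
J. Pure Appl. Algebra \textbf{44} (1987), 45--75.

\bibitem{Cornulier}
Y.~de Cornulier, \emph{Finitely presented wreath products and double coset
decompositions}, Geom. Dedicata \textbf{122} (2006), 89--108.

\bibitem{DRV}
J.~Delgado, M.~Roy and E.~Ventura, \emph{Intersection configurations in free
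and free times free-abelian groups}, Proc. Roy. Soc. Edinburgh Sect.~A,
published online 2023; arXiv:2107.12426.

\bibitem{Francoeur}
D.~Francoeur, \emph{Intersection-saturated groups without free subgroups},
Groups Geom. Dyn. \textbf{19} (2025), no.~2, 637--645; arXiv:2312.09954.
Our description of the proof follows the arXiv version.

\bibitem{Howson}
A.~G. Howson, \emph{On the intersection of finitely generated free groups},
J. London Math. Soc. \textbf{29} (1954), 428--434.

\bibitem{KM}
P.~H. Kropholler and A.~Martino, \emph{Graph-wreath products and finiteness
conditions}, J. Pure Appl. Algebra \textbf{220} (2016), 422--434;
arXiv:1407.0302.

\end{thebibliography}

\end{document}
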